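\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bounds for characteristic polynomial patterns]{Sharp and polynomial bounds for
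characteristic polynomial patterns in difference sets of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Fish proved that if $E$ is a set of positive density of traceless integer
$d\times d$ matrices, then for some $k\ge1$ the set $E-E$ realizes the characteristic
polynomials of all traceless matrices divisible by $k$. We show that the least $k$ which
works for all sets of density $\delta$ satisfies $\log k\sim\delta^{-1/(d-1)}$ if $d\ge3$,
and $\log k\asymp\delta^{-1}$ if $d=2$. We also show that for an individual set one can take
$k\le\delta^{-c_d}$, and that the best exponent $c_d$ is asymptotic to $1/d$.
\end{abstract}

\maketitle

\section{Introduction}

We start from a matrix analogue of the Furstenberg--S\'ark\"ozy Theorem, due to Bj\"orklund
and Fish \cite{BF}. Let $d\ge2$, let $M_d^0(\bZ)$ be the group of integer $d\times d$
matrices of trace zero, and put
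\[
\cP_k=\big\{X^d+k^2a_{d-2}X^{d-2}+\dots+k^da_0\,:\,a_0,\dots,a_{d-2}\in\bZ\big\}.
\]
Call $k\ge1$ \emph{admissible} for $E\subset M_d^0(\bZ)$ if every member of $\cP_k$ is the
characteristic polynomial of a matrix in $E-E$. The theorem says that every set of positive
upper asymptotic density has an admissible integer. Its proof, and that of its extension in
\cite{BB}, rests on measure rigidity and gives no bound.

Let $d^*$ denote upper Banach density, which is at least the upper asymptotic density. We
write $k(E)$ for the least admissible integer for $E$, and $k_d(\delta)$ for the least integer
which is admissible for \emph{all} $E$ with $d^*(E)\ge\delta$. Answering a question of Fish
\cite{Fi}, Bulinski and Fish \cite{BuF2} proved that $k_d(\delta)$ is finite. They do not
record a bound, and already one step of their density increment costs a modulus which is
exponential in a power of $1/\delta$. Goswami and Liu \cite{GL} and Skinner \cite{Sk} have
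since proved the analogous finiteness for $xy$ and for many other forms, by compactness
arguments. Shkredov \cite{Sh} gave effective results for products of difference sets in
cyclic groups.

Our first result determines the growth of $k_d(\delta)$.

\begin{theorem}\label{main1}
For every $d\ge3$,
\[
\log k_d(\delta)=(1+o(1))\,\delta^{-1/(d-1)}\quad\text{as }\delta\to0.
\]
For $d=2$ we have $(1+o(1))\,\delta^{-1}\le\log k_2(\delta)\le C\delta^{-1}$, with $C$ absolute.
\end{theorem}

If $k$ may depend on the set, as it does in \cite{BF}, then it can be taken exponentially smaller.

\begin{theorem}\label{main2}
For every $d\ge2$ there is $c_d>0$ such that every $E\subset M_d^0(\bZ)$ with $d^*(E)>0$ satisfies
\[
k(E)\le d^*(E)^{-c_d}.
\]
Necessarily $c_d\ge1/(d-1)$, and for $d\ge21$ one can take $c_d=1/(d-7-3\log_2d)$.
\end{theorem}

\begin{remark}\label{lower}
Both lower bounds come from one example. For an odd prime $p$, the subgroup
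\[
E=\big\{A\in M_d^0(\bZ)\,:\,A_{21}\equiv\dots\equiv A_{d1}\equiv0\bmod p\big\}
\]
has density $p^{-(d-1)}$, and the characteristic polynomial of each of its elements has a
root modulo $p$. If $p\nmid k$, then some member of $\cP_k$ has no such root. Indeed, it can
be taken congruent to $X^d-X+a$ if $d\ge3$, and to $X^2+a$ if $d=2$, with a suitable $a$,
because $x^d-x$ and $x^2$ are not surjective on $\bF_p$. Hence $k(E)\ge d^*(E)^{-1/(d-1)}$.
Moreover $k_d(\delta)$ is divisible by all odd primes up to $\delta^{-1/(d-1)}$, so the Prime
Number Theorem gives the lower bounds in Theorem \ref{main1}.
\end{remark}

Two constants remain undetermined: the one for $d=2$ in Theorem \ref{main1}, and the best
value of $c_d$ for a fixed $d$.

Theorem \ref{main2} also gives a polynomial bound in the sum-product theorem of \cite{BF}.

\begin{corollary}
There is an absolute constant $C$ such that, if $E_o\subset\bZ$ and $d^*(E_o)=\delta>0$, then
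$\{xy-z^2:x,y,z\in E_o-E_o\}$ contains a subgroup of $\bZ$ of index at most $\delta^{-C}$.
\end{corollary}

\begin{proof}
The set $E$ of matrices $\left(\begin{smallmatrix}z&-y\\x&-z\end{smallmatrix}\right)$ with
$x,y,z\in E_o$ has $d^*(E)\ge\delta^3$. The determinants of the matrices in $E-E$ cover
$k(E)^2\bZ$, so $C=6c_2$ works.
\end{proof}

The proofs are organized as follows.
\begin{itemize}
\item In Section \ref{s2} we pass to the profinite completion of $M_d^0(\bZ)$, using the
polynomial walks of Bulinski and Fish \cite{BuF1,BuF2}.
\item In Section \ref{s3} we state bounds for the Fourier transforms of $p$-adic conjugacy
classes, and deduce Theorem \ref{main2} for $d\ge3$ by a density increment. The bounds are
proved in Section \ref{s7}.
\item In Section \ref{s4} we prove Theorem \ref{main1} by a ratio bound of Hoffman type, a
tool also used in \cite{GL}. To reach the constant $1$ we remove a genus obstruction, and we
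use signed measures in the manner of Schrijver \cite{Sc}.
\item In Sections \ref{s5} and \ref{s6} we prove Theorem \ref{main2} for $d=2$, where the
Fourier bounds are not summable over the primes. We reweight $E$ by an optimal product
function and expand around a product measure. This is close in spirit to mean-field
decompositions \cite{El}. Green and Sawhney \cite{GS} treat a similar divergence by
hypercontractivity.
\end{itemize}
Implied constants depend only on $d$ unless indicated. We write $e(x)=e^{2\pi ix}$, and
$\tau$ for the divisor function.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{s2}

Let $G_p=M_d^0(\bZ_p)$ and $G=M_d^0(\wh\bZ)=\prod_pG_p$, with their Haar probability
measures. The characters $\chi=\prod_p\chi_p$ of $G$ are the characters of finite order of
$M_d^0(\bZ)$. For a measure $\nu$ we put $\wh\nu(\chi)=\int\chi\,d\nu$.

For $f\in\cP_1$, let $V_f$ be the set of integer matrices with characteristic polynomial $f$,
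and let $\overline V_f$ be its closure in $G$. Since $\SL_d(\bZ)$ is dense in
$\SL_d(\wh\bZ)$, this closure is invariant under conjugation by $\SL_d(\wh\bZ)$. We say that
a Borel function $F:G\to[0,1]$ \emph{misses} $f$ if the continuous function
\[
\psi(A)=\int_GF(x)F(x+A)\,dx
\]
vanishes on $\overline V_f$.

\begin{proposition}\label{reduce}
If $d^*(E)\ge\delta>0$, then there is $F:G\to[0,1]$ with $\int F=\delta$ which misses every
$f\in\cP_1$ that is not the characteristic polynomial of a matrix in $E-E$.
\end{proposition}

In view of Remark \ref{lower}, this reduces Theorems \ref{main1} and \ref{main2} to the next
two propositions.

\begin{proposition}\label{unif}
Let $\epsilon>0$. For all small $\delta$ there is an integer $k$, with
$\log k\le(1+\epsilon)\delta^{-1/(d-1)}$ if $d\ge3$ and $\log k\ll\delta^{-1}$ if $d=2$, such
that no $F:G\to[0,1]$ with $\int F=\delta$ misses a member of $\cP_k$.
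\end{proposition}

\begin{proposition}\label{poly}
There is $c_d>0$, equal to $1/(d-7-3\log_2d)$ for $d\ge21$, with the following property. For
every $F:G\to[0,1]$ with $\int F=\delta>0$ there is $k\le\delta^{-c_d}$ such that $F$ misses
no member of $\cP_k$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{reduce}]
The ergodic correspondence principle \cite{BFM} gives an ergodic probability measure
preserving action of $M_d^0(\bZ)$ and a set $B$ of measure at least $\delta$, such that
$B\cap A\cdot B$ is null unless $A\in E-E$. Let $\eta$ be the spectral measure of $1_B$. The
factor generated by the eigenfunctions with eigenvalues of finite order is a rotation on a
quotient of $G$. Let $F$ be the conditional expectation of $1_B$ on this factor, lifted to
$G$. Then $\int F\ge\delta$, and
\[
\psi(A)=\int_{\wh G}\chi(A)\,d\eta(\chi)\quad\text{for }A\in M_d^0(\bZ).
\]

Let $f$ be as in the statement and let $A\in V_f$. Then $A\ne0$, and $\wh\eta$ vanishes on
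$V_f$. Choose a product $u(n)$ of elementary unipotent matrices, with parameters
$n_1,\dots,n_s$, such that $u(\bR^s)=\SL_d(\bR)$. For $N\ge1$ put $\Phi(n)=u(Nn)Au(Nn)^{-1}$.
The non-constant coefficients of the polynomial $\Phi$ span the same real space as the
differences of conjugates of $A$. This space is $M_d^0(\bR)$, because the adjoint
representation is irreducible. So if $\chi$ has infinite order, then $\chi(\Phi(n))$ has mean
zero on $\bZ^s$, by Weyl's theorem. If $\chi^N=1$, then $\chi(\Phi(n))=\chi(A)$.

Averaging the identity $\wh\eta(\Phi(n))=0$ over $n$, we get
\[
\Big|\int_{\{\chi^N=1\}}\chi(A)\,d\eta\Big|\le\eta\big(\{\chi\in\wh G:\chi^N\ne1\}\big).
\]
Letting $N$ run through the factorials gives $\psi(A)=0$. Thus $F$ misses $f$, and it
remains to multiply $F$ by $\delta/\int F$.
\end{proof}

From now on $\int F=\delta$. Put $\sigma(\chi)=|\wh F(\chi)|^2$ and
$S(q)=\sum_{\chi^q=1}\sigma(\chi)$. Then
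\[
\psi=\sum_\chi\sigma(\chi)\chi\ge0\qquad\text{and}\qquad
\delta^2\le S(q)\le\sum_\chi\sigma(\chi)\le\delta.
\]
If $f\in\cP_{qk}$, then $f_q(X)=q^{-d}f(qX)$ lies in $\cP_k$, and
$q\overline V_{f_q}\subset\overline V_f$. Hence, if $F$ misses $f$ and $\nu$ is a real measure
which is non-positive outside $\overline V_{f_q}$, then
\begin{equation}\label{basic}
\sum_\chi\sigma(\chi)\,\wh\nu(\chi^q)=\int\psi(qA)\,d\nu(A)\le0.
\end{equation}

\section{Orbital measures and the proof of Proposition \ref{poly} for $d\ge3$}\label{s3}

For $A\in G_p$, let $\nu^0_A$ and $\nu_A$ be the laws of $gAg^{-1}$ for a Haar random $g$ in
$\SL_d(\bZ_p)$ and in $\GL_d(\bZ_p)$ respectively. For a character $\omega$ of
$\bZ_p^\times$, let $\nu_A^\omega$ be the image of $\omega(\det g)\,dg$ under
$g\mapsto gAg^{-1}$, where $g\in\GL_d(\bZ_p)$. Its total mass is zero if $\omega\ne1$.

We call $A$ \emph{cyclic} if it has a cyclic vector modulo $p$. The companion matrix $A_f$ of
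$f$, with ones below the diagonal and the coefficients in the last column, is cyclic at every prime.

\begin{proposition}\label{local}
Let $A\in G_p$, and let $\chi$ be a character of $G_p$ of order $p^j$, $j\ge1$.
\begin{enumerate}
\item[(a)] If $A$ is not scalar modulo $p^{v+1}$, then $|\wh\nu^0_A(\chi)|\ll p^{-(j-v)/5}$.
\item[(b)] If $A$ is cyclic, then $|\wh\nu^0_A(\chi)|\le4d^3p^{-(d-3/2)}$ for $j=1$, and
\[
|\wh\nu^0_A(\chi)|\le4d^3p^{-(2d-3)-(j-2)\max(d-3,0)}\quad\text{for }j\ge2.
\]
\item[(c)] If $A$ is cyclic, then $|\wh\nu_A(\chi)|\ll p^{-(d-1)}$.
\item[(d)] If $A$ is cyclic and $d\ge3$, then there is a positive measure $\kappa_A$ on $G_p$,
independent of $\chi$ and of mass at most $d/p$, such that
\[
|\wh\nu_A(\chi)-\wh\kappa_A(\chi)|\le(1+O(1/p))\,p^{-(d-1)}.
\]
\end{enumerate}
\end{proposition}

The measures $\nu_A$ and $\nu_A^\omega$ are averages, with weights of modulus one, of
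measures $\nu^0_{A'}$ with $A'$ conjugate to $A$. So (a) and (b) hold for them as well.

\begin{proof}[Proof of Proposition \ref{poly} for $d\ge3$ using Proposition \ref{local}]
Let $\lambda(p^j)$ be the supremum of $|\wh\nu^0_A(\chi)|$ over cyclic $A$ and $\chi$ of
order $p^j$, and extend $\lambda$ multiplicatively. By (a) and (b),
$\lambda(p^j)\ll p^{-3/2-j/10}$, so $\sum_n\lambda(n)n^{1/20}<\infty$. By dominated
convergence there is $\alpha>0$ with
\begin{equation}\label{alpha}
\sum_{n>1}\lambda(n)(n^\alpha-1)<1.
\end{equation}
By (b) we also have $\lambda(p^j)\le4d^3p^{-j(d-3)}$, and so
$\lambda(n)\le n^{-(d-3-\log_2(4d^3))}$. As $\sum_{n>1}n^{-2}<1$, we can take
$\alpha=d-7-3\log_2d$ when $d\ge21$.

Choose $k$ to maximize $S(k)/k^\alpha$. Then $k^\alpha\le1/\delta$, and
$S(kn)\le n^\alpha S(k)$ for all $n$. Suppose that $F$ misses some $f\in\cP_k$. Apply
\eqref{basic} with $q=k$ and $\nu=\bigotimes_p\nu^0_A$, where $A=A_{f_k}$. For $n>1$, the
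characters for which $\chi^k$ has order $n$ have $\sigma$-mass at most $S(kn)-S(k)$. Therefore
\[
S(k)\le\sum_{n>1}\lambda(n)\big(S(kn)-S(k)\big)<S(k),
\]
a contradiction. So $c_d=1/\alpha$ works.
\end{proof}

Parts (c) and (d) concern full $\GL_d(\bZ_p)$-classes. The product of these classes need not
lie in $\overline V_f$, but the following form of genus theory limits the obstruction.

\begin{lemma}\label{genus}
For every $f\in\cP_1$ there is an open subgroup $U_f<\wh\bZ^\times$, of index dividing $d!$,
such that $gAg^{-1}\in\overline V_f$ whenever $A\in V_f$, $g\in\GL_d(\wh\bZ)$ and $\det g\in U_f$.
\end{lemma}

\begin{proof}
Let $K$ be the splitting field of $f$. Let $U_f$ be the subgroup of
$\wh\bZ^\times=\operatorname{Gal}(\bQ^{ab}/\bQ)$ which fixes $K\cap\bQ^{ab}$. By
Chebotarev's theorem, $(\det g)^{-1}$ is the limit in $\wh\bZ$ of a sequence of primes $\ell$
which split completely in $K$.

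Since $f$ has a root modulo $\ell$, the matrix $A$ preserves a sublattice $\gamma_\ell\bZ^d$
with $\det\gamma_\ell=\ell$. Thus $\gamma_\ell^{-1}A\gamma_\ell\in V_f$. Along a subsequence,
$\gamma_\ell$ tends to some $\gamma\in\GL_d(\wh\bZ)$, and these matrices tend to
$\gamma^{-1}A\gamma\in\overline V_f$. Finally, $g\gamma\in\SL_d(\wh\bZ)$.
\end{proof}

\section{Test measures and the proof of Proposition \ref{unif}}\label{s4}

In this section $P\to\infty$ and $y=P/\log^4P$. We put $b=1$ if $d\ge3$, and $b=5$ if $d=2$.
All error terms are uniform in $f$ and $\chi$. The following proposition implies Proposition
\ref{unif}.

\begin{proposition}\label{test}
There is a constant $C_0$, equal to $1$ if $d\ge3$, and for large $P$ there are integers
$N_1\mid N_2$ with
\[
\log N_1\ll P/\log^3P\qquad\text{and}\qquad\log N_2=(b+o(1))P,
\]
such that the following holds. For every $f\in\cP_{N_1}$ there is a real measure $\nu$ on
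$G$, non-positive outside $\overline V_f$, for which
\begin{enumerate}
\item[(i)] $\nu(G)$ and $|\nu|(G)$ are both $1+o(1)$;
\item[(ii)] $|\wh\nu(\chi)|\ll y^{-(d-1)}$ if $\chi^{N_1}\ne1$;
\item[(iii)] $|\wh\nu(\chi)|\le(C_0+o(1))P^{-(d-1)}$ if $\chi^{N_2}\ne1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{unif} using Proposition \ref{test}]
We may assume $\epsilon<1$. Put
\[
P=(1+\epsilon/2)(C_0/\delta)^{1/(d-1)},\qquad I=\lceil2d\log^2P\rceil,\qquad k=N_2N_1^{2I}.
\]
Then $\log k=(b+o(1))P$, as required. Suppose that $F$ misses some $f\in\cP_k$.

Call $q$ \emph{stable} if $S(qN_1)\le(1+1/\log P)S(q)$. If $q$ is stable and $qN_1\mid k$,
apply \eqref{basic} to the measure attached to $f_q$. Splitting the characters according to
whether their order divides $q$, $qN_1$ or $qN_2$, we get
\[
(1-o(1))S(q)\le O\big(y^{-(d-1)}\big)S(qN_2)+(C_0+o(1))P^{-(d-1)}\delta.
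\]
We have $C_0P^{-(d-1)}\delta\le\delta^2/(1+\epsilon/2)\le S(q)/(1+\epsilon/2)$, and so
\begin{equation}\label{step}
S(q)\ll_\epsilon y^{-(d-1)}S(qN_2).
\end{equation}
Since $(1+1/\log P)^I>1/\delta$, there is a stable $q=N_1^i$ with $0\le i<I$. For the same
reason there is a stable $q'=qN_2N_1^{i'}$ with $0\le i'<I$. Applying \eqref{step} to both gives
\[
\delta^2\le S(q)\ll_\epsilon y^{-(d-1)}S(q')\ll_\epsilon y^{-2(d-1)}\delta\ll\delta^3\log^{8d}P.
\]
This is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
\emph{Step 1: auxiliary primes.} Let $X=P^{4d}$. There are at most $X^2$ non-trivial
primitive Dirichlet characters of conductor at most $X$. Each takes a value outside $\{0,1\}$
on a proportion $\gg1/\log X$ of the integers in $[1,X]$. A greedy choice yields $O(\log^2X)$
integers in $[1,X]$ such that each character takes such a value at one of them. Let $\cL$ be
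the set of their prime factors. Then each character takes a value outside $\{0,1\}$ at some
$\ell\in\cL$, and $\sum_{\ell\in\cL}\log\ell\ll\log^3P$.

Let $n_0$ be the least multiple of $d!$ exceeding $d!+10d\log P$, and put
\[
M=\prod_{\ell\in\cL}\ell^{n_0},\quad J=\lceil P^{2/3}\rceil,\quad
N_1=M^{J+1}\prod_{p\le y}p^{\lceil10d\log P\rceil},\quad N_2=N_1\prod_{p\le P}p^b.
\]
These integers have the stated sizes.

\emph{Step 2: the measure.} Fix $f\in\cP_{N_1}$. Choose $i\in\{0,\dots,J-1\}$ and a divisor
$t$ of $\prod_{\ell\in\cL}\ell^{d!-1}$, independently and uniformly. Let $C_{i,t}$ be the
companion matrix of $f_{M^i}$, with its $(2,1)$ entry multiplied by $t$ and its $(1,d)$ entry
divided by $t$. It is an integer matrix. Put $A_{i,t}=M^iC_{i,t}$. Then
\[
A_{i,t}=\gamma A_f\gamma^{-1}\in V_f,\qquad
\gamma=\operatorname{diag}(t^{-1},M^i,M^{2i},\dots,M^{(d-1)i}).
\]

Let $U$ be the group of elements of $U_f$ whose components at the primes of $\cL$ equal $1$.
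Its index in $\prod_{p\notin\cL}\bZ_p^\times$ divides $d!$. Let $\nu^*$ be the law of
$gA_{i,t}g^{-1}$, where $g$ is Haar random in $\{g\in\GL_d(\wh\bZ):\det g\in U\}$. By Lemma
\ref{genus}, $\nu^*$ is supported on $\overline V_f$.

We detect the condition $\det g\in U$ by the characters $\omega=\prod_p\omega_p$ of
$\big(\prod_{p\notin\cL}\bZ_p^\times\big)/U$. As $M$ is a $d!$-th power, we have
$\omega(\det\gamma)=\overline{\omega(t)}$. Therefore
\begin{equation}\label{twist}
\wh\nu^*(\chi)=\sum_\omega\bE_{i,t}\big[\omega(t)\zeta_{i,t}\big]
\prod_{p\notin\cL}\wh\nu^{\,\omega_p}_{A_f}(\chi_p),\qquad
\zeta_{i,t}=\prod_{\ell\in\cL}\wh\nu^0_{A_{i,t}}(\chi_\ell).
\end{equation}
The term $\omega=1$ is the Fourier transform of a probability measure
$\nu_\cL\otimes\bigotimes_{p\notin\cL}\nu_p$, where $\nu_p$ is the measure $\nu_{A_f}$ on $G_p$.

If $d\ge3$, $p\notin\cL$ and $P<p\le P\log P$, let $\kappa_p$ be the measure
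$\kappa_{A_f}$ of Proposition \ref{local}(d). In all other cases let $\kappa_p=0$. Define
\[
\nu=\nu^*-\sum_{p}\nu_\cL\otimes\kappa_p\otimes\bigotimes_{p'\notin\cL\cup\{p\}}\nu_{p'}.
\]
We have subtracted a positive measure of mass at most $\sum_{P<p\le P\log P}d/p=o(1)$. So
$\nu$ is non-positive outside $\overline V_f$, and (i) holds.

\emph{Step 3: characters of high order.} Write $\chi_\cL=\prod_{\ell\in\cL}\chi_\ell$. The
matrix $C_{i,t}$ is not scalar modulo $\ell^{d!}$ for $\ell\in\cL$. So Proposition
\ref{local}(a) gives
\begin{equation}\label{zeta}
\zeta_{i,t}=1\ \text{ if }\chi_\cL^{M^i}=1,\qquad
\zeta_{i,t}\ll P^{-d}\ \text{ if }\chi_\cL^{M^{i+1}}\ne1.
\end{equation}
Hence $\wh\nu(\chi)\ll P^{-d}$ if $\chi_\cL^{N_1}\ne1$. By (a) again, the same bound holds
if $\chi_p^{N_1}\ne1$ for some $p\le y$ outside $\cL$. In proving (ii) and (iii), we may
therefore assume that $\chi_p^{N_1}\ne1$, respectively $\chi_p^{N_2}\ne1$, for some prime
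$p>y$ outside $\cL$. Fix such a prime $p$.

\emph{Step 4: the terms with $\omega\ne1$.} We claim that each of these terms in
\eqref{twist} is $o(P^{-(d-1)})$.

Suppose first that $\omega$ has conductor at most $X$. Then $\omega(\ell)\ne1$ for some
$\ell\in\cL$, so $\bE_t\,\omega(t)=0$. One of the two cases of \eqref{zeta} applies to all
but at most one value of $i$. Thus $\bE_{i,t}[\omega(t)\zeta_{i,t}]\ll1/J$. The factor at $p$
is $\ll y^{-(d-3/2)}$ by (b), and $y^{-(d-3/2)}/J=o(P^{-(d-1)})$.

Suppose next that the conductor exceeds $X$. Since $\omega^{d!}=1$, the product $Q$ of the
primes dividing the conductor satisfies $Q\gg X$. For each prime $p'\mid Q$, the factor at
$p'$ vanishes if $\chi_{p'}=1$, and is at most $4d^3p'^{-1/2}$ in modulus otherwise. So the
term is $\ll Q^{-1/4}\ll P^{-d}$. This proves the claim.

\emph{Step 5: conclusion.} By Step 4 and the definition of $\nu$,
\[
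|\wh\nu(\chi)|\le|\wh\nu_p(\chi_p)-\wh\kappa_p(\chi_p)|+o(1)\,|\wh\nu_p(\chi_p)|+o(P^{-(d-1)}).
\]
Now (ii) follows from parts (c) and (d) of Proposition \ref{local}. So does (iii) when $p>P$.
If $y<p\le P$ and $\chi_p^{N_2}\ne1$, then $\chi_p$ has order at least $p^{b+1}$. In that case
$\wh\nu_p(\chi_p)$ is $\ll y^{-(2d-3)}$ for $d\ge3$ by (b), and $\ll y^{-6/5}$ for $d=2$ by
(a). Both bounds are $o(P^{-(d-1)})$.
\end{proof}

\section{Product weights and the proof of Proposition \ref{poly} for $d=2$}\label{s5}

In this section and the next, $d=2$. We fix $\alpha\in(0,1/2]$, to be chosen as a small
absolute constant, and a number $P$ which is large in terms of $\delta$. Implied constants do
not depend on $\alpha$, $P$ or $F$. Unless stated otherwise, $p$ runs over the primes up to
$P$, and $m,n$ run over the positive integers composed of such primes. Let $E_n$ be the
conditional expectation onto the functions on $G/n^9G$.

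Consider the weights $w=\prod_pw_p$, where $w_p\ge0$ is a function on $G_p/p^9G_p$ with
$\|w_p\|_2=1$. Choose an integer $q\ge1$, a point $a\in G$ and a weight $w$ which maximize
\[
q^{-\alpha}I,\qquad\text{where}\quad I=\int F(a+q^9x)\,w(x)\,dx.
\]
The choice $q=1$, $w=1$ gives the value $\delta$, and always $I\le\int w\le1$. So the maximum
is attained, and at the maximum $q^\alpha\le1/\delta$ and $I\ge\delta$. We put
\[
k=q^9\le\delta^{-9/\alpha},\qquad\phi(x)=\frac{F(a+kx)w(x)}{I},\qquad
\mu_p=\Big(1-\frac1p\Big)w_p^2+\frac1p.
\]
Then $\phi$ and $\mu_p$ are probability densities, and $\|\phi\|_2\le1/\delta$.

When $E_m\phi(b)>0$, let $\phi^{m,b}$ be the law with density $\phi$, conditioned on
$x\equiv b\bmod m^9$. For $n$ coprime to $m$, let $\phi_n^{m,b}$ be the density of its image
in $G/n^9G$.

\begin{lemma}\label{max}
We have $w_p\le p^\alpha$ and $E_m\phi\le m^{2\alpha}$. Moreover, if $E_m\phi(b)>0$, then
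\begin{equation}\label{marg}
\sum_{p\nmid m}\|\phi^{m,b}_p-\mu_p\|_1^2\le8\log\frac{m}{E_m\phi(b)}+4.
\end{equation}
\end{lemma}

\begin{proof}
For $p\nmid m$, let $v_p>0$ be a function on $G_p/p^9G_p$. Compare $(q,a,w)$ with the
modulus $qm$, the point $a+kb$, and the normalization of the weight
$\prod_{p\nmid m}(w_pv_p)(b+m^9x)$. By maximality,
\begin{equation}\label{opt}
E_m\Big(\phi\prod_{p\nmid m}v_p\Big)(b)\le m^\alpha\prod_{p\mid m}w_p(b)\prod_{p\nmid m}\|w_pv_p\|_2.
\end{equation}
For $m=1$ there is equality when all $v_p=1$. Differentiating in one $v_p$ gives
$E_p\phi=w_p^2$. Then \eqref{opt} with $m=p$ gives $w_p^2\le p^\alpha w_p$, and the first two
assertions follow.

Now let $h_p=\|\phi_p^{m,b}-w_p^2\|_1$. Take $v_p=\exp(u_p)$, where
$u_p=\frac12h_p\operatorname{sgn}(\phi_p^{m,b}-w_p^2)$. Hoeffding's lemma gives
$\log\|w_pv_p\|_2\le\int w_p^2u_p+h_p^2/4$. By \eqref{opt} and Jensen's inequality,
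\[
\sum_{p\nmid m}\int\phi_p^{m,b}u_p\le\log\frac{m}{E_m\phi(b)}
+\sum_{p\nmid m}\Big(\int w_p^2u_p+\frac{h_p^2}4\Big).
\]
Hence $\sum h_p^2\le4\log(m/E_m\phi(b))$. Since $\|\mu_p-w_p^2\|_1\le2/p$, we get \eqref{marg}.
\end{proof}

We next expand $\phi$ around $\prod_p\mu_p$. Define operators on $L^2(G_p)$ by
\[
\Pi_{p,0}u=\mu_p\int u,\qquad\Pi_{p,1}=E_p-\Pi_{p,0},\qquad
\Pi_{p,j}=E_{p^j}-E_{p^{j-1}}\quad(j\ge2).
\]
For $n=\prod p^{j_p}$, put $D_n\phi=\big(\bigotimes_{p\mid n}\Pi_{p,j_p}\big)E_n\phi$. The
marginal $\phi^*$ of $\phi$ on $\prod_{p\le P}G_p$ then has the $L^2$-convergent expansion
\begin{equation}\label{expand}
\phi^*=\sum_nD_n\phi\cdot\prod_{p\nmid n}\mu_p.
\end{equation}
Each $\Pi_{p,j}$ has norm at most $2$ on $L^1$. Together with Lemma \ref{max}, this gives
\begin{equation}\label{triv}
\|D_n\phi\|_1\le\tau(n),\qquad\|D_n\phi\|_\infty\le\tau(n)n^{2\alpha}.
\end{equation}
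The next proposition, proved in Section \ref{s6}, saves a power of $n$ on average.

\begin{proposition}\label{key}
There is an absolute constant $c\in(0,1/100)$ such that, for every $m_0$,
\[
\sum_{(n,m_0)=1}n^{-1+c}\,\|D_{m_0n}\phi\|_1\ll m_0^{1/20}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{poly} for $d=2$ using Proposition \ref{key}]
Let $\alpha\le c/10$, and write $x_n=\|D_n\phi\|_2$, so that $x_1=1$. By Proposition
\ref{key} and \eqref{triv},
\begin{equation}\label{l2}
\sum_{(n,m_0)=1}n^{-1+c/2}\,x_{m_0n}^2\ll m_0^{1/10}.
\end{equation}
Below, $o(1)$ denotes a quantity which tends to $0$ as $\alpha\to0$, uniformly in all other
data. By Lemma \ref{max}, $s_p=\|\mu_p-1\|_2$ satisfies $s_p^2\le p^{2\alpha}-1$, and also
$\|E_n\phi-1\|_2^2\le n^{2\alpha}-1$. Hence $x_n=o(1)$ for each fixed $n>1$.

\emph{Step 1: the operators.} Suppose that $F$ misses some $f\in\cP_k$, and let $A=A_{f_k}$.
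Then $\int\phi(x)\phi(x+B)\,dx=0$ for all $B\in\overline V_{f_k}$. We average over
$B=gAg^{-1}$ with $\det g\in U_{f_k}$, using Lemma \ref{genus}, and obtain
\begin{equation}\label{zero}
\langle\phi,T\phi\rangle+\langle\phi,T'\phi\rangle=0.
\end{equation}
Here $T=\bigotimes T_p$ and $T'=\bigotimes T'_p$, with products over all primes, and $T_p$
and $T_p'$ average translations against $\nu_A$ and $\nu_A^{\omega_p}$. The character $\omega$
is the quadratic character with kernel $U_{f_k}$. If $U_{f_k}=\wh\bZ^\times$, the second term
of \eqref{zero} is absent. Otherwise, let $Q>1$ be the product of the primes with $\omega_p\ne1$.

Say that a character of $G_p$ has \emph{level} $j\ge1$ if its order lies in
$(p^{9j-9},p^{9j}]$. On such a character the eigenvalue of $T_p$ is $\ll p^{-j}$, and that of
$T'_p$ is $\ll p^{-j/2}$. This follows from Proposition \ref{local}(b) and (c) for $j=1$, and
from (a) for $j\ge2$. In particular, replacing $\phi$ by $\phi^*$ changes the left side of
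\eqref{zero} by $O(P^{-1/2}\delta^{-2})$.

\emph{Step 2: the main term.} Put $t_p=\langle\mu_p,T_p\mu_p\rangle=1+O(s_p^2/p)$ and
$Z=\prod_pt_p$. For small $\alpha$, every $t_p$ lies in $[1/2,2]$. From
$\prod_p\int w_p\ge I\ge\delta$ we get
\[
\sum_p\|w_p-1\|_2^2=2\sum_p\Big(1-\int w_p\Big)\le2\log(1/\delta).
\]
Since $s_p\le2p^\alpha\|w_p-1\|_2$, it follows that $Z\ge\delta^{O(1)}$. We fix $P$ so large
that the error in Step 1 is at most $Z/2$. It now suffices to prove that
\[
\langle\phi^*,T\phi^*\rangle=(1+o(1))Z\qquad\text{and}\qquad
\langle\phi^*,T'\phi^*\rangle=o(1)Z,
\]
because these contradict \eqref{zero} once $\alpha$ is a small enough absolute constant.

\emph{Step 3: the operator $T$.} Give the range of $\Pi_{p,0}$ the norm in which $\mu_p$ is a
unit vector, and give the other ranges the $L^2$-norm. Let $b_p(i,j)$ be the norm of the form
$\langle u,T_pu'\rangle/t_p$ on the ranges of $\Pi_{p,i}$ and $\Pi_{p,j}$. Then
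\[
b_p(0,0)=1,\qquad b_p(0,1),\,b_p(1,0)\ll s_p/p,\qquad b_p(j,j)\ll p^{-j}\quad(j\ge1),
\]
and the other entries vanish. By the AM--GM inequality, the matrix $b_p$ has norm at most one
as a bilinear form on the $\ell^2$-space with weights
\[
\Delta_p(0)=1+Cs_p^2\,p^{-1-c/4},\qquad\Delta_p(j)=Cp^{-j(1-c/4)}\quad(j\ge1),
\]
where $C$ is a large absolute constant. This property passes to tensor products.

By dominated convergence, $\prod_p\Delta_p(0)=1+o(1)$. We insert \eqref{expand} in both
arguments of $\langle\phi^*,T\phi^*\rangle$. The pair of indices $(1,1)$ contributes exactly
$Z$, and so
\[
\Big|\frac{\langle\phi^*,T\phi^*\rangle}Z-1\Big|
\le\sum_{n=\prod p^{j_p}}x_n^2\prod_p\Delta_p(j_p)-1
\ll o(1)+\sum_{n>1}n^{-1+3c/8}x_n^2.
\]
In the last sum each term is $o(1)$. By \eqref{l2}, the terms with $n>N$ contribute
$O(N^{-c/8})$. So the sum is $o(1)$.

\emph{Step 4: the operator $T'$.} If $Q$ has a prime factor above $P$, then $T'\phi^*=0$.
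Otherwise we argue as in Step 3. For $p\nmid Q$ we have $T'_p=T_p$. For $p\mid Q$ the
operator $T'_p$ kills constants, and we can use the weights
\[
\Delta_p(0)=Cs_p^2\,p^{-1/2},\qquad\Delta_p(j)=Cp^{-j/2}\quad(j\ge1).
\]
This gives
\[
\frac{|\langle\phi^*,T'\phi^*\rangle|}Z\ll
\sum_{m_0=\prod_{p\mid Q}p^{j_p}}\ \prod_{p\mid Q}\Delta_p(j_p)
\sum_{(n,Q)=1}n^{-1+3c/8}x_{m_0n}^2.
\]
By \eqref{l2}, the right side is $\ll\prod_{p\mid Q}O(p^{-2/5})\ll Q^{-1/3}$, which is small
if $Q$ is large. For each fixed $Q$, the double series has uniformly small tails, again by
\eqref{l2}. Each of its terms is $o(1)$, including the term $m_0=n=1$, which contains a factor
$s_p^2$. So the right side is $o(1)$, uniformly in $Q$. This proves the proposition with
$c_2=9/\alpha$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s6}

The idea is that, by \eqref{marg}, $\phi$ is close to a product on a sparse random set of
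primes. Put $\theta=1/280$, $c_1=\theta/40$ and $c=c_1/2$. Let $t$ be a power of $2$ which
exceeds a large absolute constant $t_0$, and put $y=t^{20}$.

\begin{lemma}\label{rough}
Let $m\le e^{3t}$. Let $\mathcal N$ be the set of squarefree $n'\le e^{2t}$ which are coprime
to $m$ and have all their prime factors in $[y,P]$. Then
\[
\sum_{n'\in\mathcal N}n'^{\,-1+c_1}\|D_{mn'}\phi\|_1\ll\tau(m).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key} using Lemma \ref{rough}]
Let $t\ge\log m_0$, and consider $n\in[e^t,e^{2t})$ coprime to $m_0$. Write $n=n'n''$, where
$n'$ is the product of the primes $p\ge y$ which divide $n$ exactly once. An Euler product
shows that the sum of $\tau(n'')n''^{\,-1+c_1}$ over all possible $n''$ is
$\exp(O(y^{c_1}))\le\exp(O(\sqrt t))$.

We apply Lemma \ref{rough} with $m=m_0n''$, and use $n^c\le e^{-ct}n^{c_1}$. It follows that
these $n$ contribute $\ll\tau(m_0)\exp(-ct+O(\sqrt t))$ to the sum in the proposition. Summing
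over $t$ gives $O(\tau(m_0))$. The remaining $n$ satisfy $n\ll m_0^2$, and by \eqref{triv} they
contribute $O(m_0^{4c})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rough}]
For $n'\in\mathcal N$, write $D_{n'}\phi^{m,b}$ for
$\big(\bigotimes_{p\mid n'}\Pi_{p,1}\big)\phi_{n'}^{m,b}$. Then
\[
\|D_{mn'}\phi\|_1\le\tau(m)\int E_m\phi(b)\,\|D_{n'}\phi^{m,b}\|_1\,db.
\]
Since $\|D_{n'}\phi^{m,b}\|_1\le\tau(n')$, the points $b$ with $E_m\phi(b)<e^{-3t}$
contribute $O(\tau(m))$ to the sum in the lemma. So we fix $b$ with $E_m\phi(b)\ge e^{-3t}$,
and it suffices to prove that
\begin{equation}\label{goal}
\sum_{n'\in\mathcal N}n'^{\,-1+c_1}\|D_{n'}\phi^{m,b}\|_1\ll1.
\end{equation}
For squarefree $n$ coprime to $m$, put
\[
\mu_n=\prod_{p\mid n}\mu_p,\qquad g_n=\phi_n^{m,b}/\mu_n,\qquad
Y(n)=\int g_n^{1+\theta}\mu_n\ge1.
\]

\emph{Step 1: a random modulus.} Start from $n=1$. For $R=y,2y,4y,\dots$ up to $P$, in this
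order, draw $\ell_R=\lceil R^{1/10}\rceil$ integers from $[R,2R)$, independently and
uniformly. Whenever the integer drawn is a prime $p\le P$ not dividing $mn$, replace $n$ by
$np$. We claim that the final value of $n$ satisfies
\begin{equation}\label{EY}
\bE\,Y(n)\ll1.
\end{equation}

Consider one draw at scale $R$. At this point $\log n\ll R^{1/10}\log R$, and $t\le R^{1/20}$.
For $z\in G/n^9G$ with $\phi_n^{m,b}(z)>0$, let $\phi_p^z$ be the density on $G_p/p^9G_p$
obtained by conditioning further on $z$. This group has $p^{27}$ elements and $\mu_p\ge1/p$,
so $\phi_p^z/\mu_p\le p^{28}$. Using $x^{1+\theta}-x\le x^\theta\max(x-1,0)$, we get
\[
Y(np)-Y(n)\le p^{1/10}\int g_n(z)^{1+\theta}\mu_n(z)\,\|\phi_p^z-\mu_p\|_1\,dz.
\]

Suppose that $\phi_n^{m,b}(z)\ge\exp(-R^{1/5})$. Then \eqref{marg}, applied to the modulus
$mn$, gives $\sum_p\|\phi^z_p-\mu_p\|_1^2\ll R^{1/5}$. By Cauchy--Schwarz,
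\[
\frac1R\sum_{R\le p<2R,\ p\nmid mn}\|\phi^z_p-\mu_p\|_1\ll R^{-2/5}.
\]
For all other $z$ we have $g_n(z)^{1+\theta}\mu_n(z)\le n\exp(-R^{1/5})\le1/R$, since $t_0$
is large. Thus the draw multiplies $Y(n)$, in conditional expectation, by at most
$1+O(R^{-3/10})$. As $\sum_R\ell_RR^{-3/10}\ll1$, this proves \eqref{EY}.

\emph{Step 2: the divisors of $n$.} Let $\eta=\theta/200$. We have
$\sum_{p\mid n}p^{-1/10-\eta}\ll1$ for every outcome. By Rankin's trick, $n$ has
$O(X^{1/10+\eta})$ divisors in $[X,2X)$, for every $X\ge1$.

Let $g=\sum_{n'\mid n}g^{(n')}$ denote the orthogonal Hoeffding decomposition with respect to
the product measure $\mu_n$. That is, $g^{(n')}$ depends only on the coordinates $p\mid n'$,
and has $\mu_p$-mean zero in each of them. Then $D_{n'}\phi^{m,b}=\mu_{n'}g_n^{(n')}$.

Split $g_n=g'+g''$, where $g'=g_n1_{\{g_n\le K\}}$ and $K=X^{1/20}$. In the norms of $\mu_n$
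we have $\|g'\|_2^2\le K$ and $\|g''\|_1\le K^{-\theta}Y(n)$. We use orthogonality and
Cauchy--Schwarz for $g'$, and the bound $\tau(n')\|g''\|_1$ for each component of $g''$. This
gives
\begin{align}
\sum_{n'\mid n,\ X\le n'<2X}\|D_{n'}\phi^{m,b}\|_1
&\ll\big(X^{1/10+\eta}K\big)^{1/2}+X^{1/10+2\eta}K^{-\theta}Y(n)\notag\\
&\ll X^{1/10-8\eta}\,Y(n).\label{div}
\end{align}

\emph{Step 3: averaging.} Suppose that $n'\in\mathcal N$ has $j$ prime factors in $[R,2R)$.
Then $j\le3t\le\ell_R/2$, and $j\ell_R\le R/2$. The probability that each of these primes is
drawn exactly once is
\[
\ell_R(\ell_R-1)\cdots(\ell_R-j+1)\,R^{-j}(1-j/R)^{\ell_R-j}\ge\big(\ell_R/4R\big)^j.
\]
Hence $\bP(n'\mid n)\ge n'^{\,-9/10}\tau(n')^{-2}\gg n'^{\,-9/10-\eta}$. Taking expectations
in \eqref{div} and using \eqref{EY}, we find
\[
\sum_{n'\in\mathcal N,\ X\le n'<2X}n'^{\,-1}\|D_{n'}\phi^{m,b}\|_1\ll X^{-7\eta}.
\]
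Since $c_1=5\eta$, summing over dyadic $X$ proves \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{local}}\label{s7}

Let $d\ge2$ again be arbitrary. A character of $G_p$ of order $p^j$ has the form
$\chi(B)=e(\tr(\Theta B)/p^j)$, where $\Theta\in M_d(\bZ_p)$ is not scalar modulo $p$. Unless
stated otherwise, $B$ denotes a random matrix with law $\nu_A^0$.

\subsection*{The bound (a)}
We may assume $j>v$. After conjugating $\Theta$ and $A$ by elements of $\SL_d(\bZ_p)$, we may
also assume that $\Theta_{21}$ is a unit and that $|A_{21}|_p\ge p^{-v}$.

Conjugate $B$ by the elementary matrix with $(1,2)$ entry $s$. Then $\tr(\Theta B)$ becomes a
quadratic polynomial in $s$, with leading coefficient $-\Theta_{21}B_{21}$. Averaging over
$s\in\bZ_p$ and using the bound for Gauss sums, we get, for every $\epsilon>0$,
\[
|\wh\nu_A^0(\chi)|\ll(p^j\epsilon)^{-1/2}+\bP(|B_{21}|_p\le\epsilon).
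\]

We have $B_{21}=wAx$, where $x$ is a uniform primitive column and $w$ is a primitive row with
$wx=0$. Given $x$, the row $w$ is uniform if $d\ge3$, and is determined if $d=2$. In both cases
the conditional probability that $|wAx|_p\le\epsilon$ is at most $2\epsilon/\|x\wedge Ax\|_p$.
One coordinate of $x\wedge Ax$ is a quadratic polynomial in $x_1$ with leading coefficient
$A_{21}$. So $\bP(\|x\wedge Ax\|_p\le\epsilon')\ll(\epsilon'p^v)^{1/2}$.

Taking $\epsilon'=\epsilon^{2/3}p^{-v/3}$ gives
$\bP(|B_{21}|_p\le\epsilon)\ll(\epsilon p^v)^{1/3}$. The choice $\epsilon=p^{-(3j+2v)/5}$ now
proves (a).

\subsection*{Conjugacy classes modulo $p$}
From now on $A$ is cyclic. Let $r$ be the rank of $\ad\Theta$ on $M_d(\bF_p)$. Call $\Theta$
\emph{minimal} if $d\ge3$ and $\Theta-c$ has rank one modulo $p$ for some $c\in\bF_p$. In that
case $r=2d-2$.

The dimension of a centralizer is the sum of the squares of the parts of a partition of $d$,
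whose largest part is the largest dimension of an eigenspace. So, for non-minimal $\Theta$, we
have $r=2$ if $d=2$, $r=6$ if $d=3$, and $r\ge4d-8$ if $d\ge4$. In particular,
\begin{equation}\label{rank}
r\ge3d-4,\qquad\text{and}\qquad r\ge2d\ \text{ if }d\ge3,
\end{equation}
for non-minimal $\Theta$. Since $|\GL_d(\bF_p)|\ge p^{d^2}/4$, the $\GL_d(\bF_p)$-class of
any $\Theta$ has at least $p^r/4$ elements. Every such class splits into at most $d$ classes
under $\SL_d(\bF_p)$, all of the same size.

\subsection*{The bound (b) for $j=1$}
Let $\Theta$ be non-minimal. By Parseval's identity, the sum of $|\wh\nu_A^0|^2$ over
$M_d(\bF_p)$ is at most $4dp^d$. The function $|\wh\nu_A^0|$ is constant on the set of
translates by scalars of the $\SL_d(\bF_p)$-conjugates of $\Theta$. This set has at least
$p^{r+1}/4d^2$ elements, since the trace separates the translates unless $p\mid d$. Hence
$|\wh\nu^0_A(\chi)|^2\le16d^3p^{d-1-r}$, which suffices by \eqref{rank}.

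Let $\Theta$ be minimal. We may assume that it has rank one, and we let $t$ be its trace. Then
$\wh\nu_A^0(\chi)=\wh\nu_A(\chi)$ is the mean of $e(wAx/p)$ over all non-zero rows $w$ and
columns $x$ over $\bF_p$ with $wx=t$. If $Ax=sx$, the summand is $e(st/p)$. If $x$ is not an
eigenvector, the mean over $w$ is $0$ for $t\ne0$, and $-1/(p^{d-1}-1)$ for $t=0$.

Being cyclic, $A$ has exactly one eigenline for each of its eigenvalues $s\in\bF_p$. Thus
$|\wh\nu_A(\chi)|\le(d+2)p^{-(d-1)}$, and
\begin{equation}\label{rankone}
\wh\nu_A(\chi)=p^{-(d-1)}\Big(\sum_se(st/p)-1_{\{t=0\}}\Big)+O(p^{-d}),
\end{equation}
where $s$ runs over these eigenvalues.

\subsection*{The bound (b) for $j\ge2$}
Let $\Omega_a$ be the event that $[B,\Theta]$ is scalar modulo $p^a$. We first show that
\begin{equation}\label{om1}
\bP(\Omega_1)\le4d^3p^{-(2d-3)}.
\end{equation}
The left side is at most $4dp^{-r}$ times the number of conjugates $\Theta'$ of $\Theta$ over
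$\bF_p$ for which $[A,\Theta']$ is scalar. The centralizer of $A$ is $\bF_p[A]$, and the trace
of $\Theta'$ is prescribed. So this number is at most $p^{d-1}$ if $p\nmid d$, and at most
$p^{d+1}\le d^2p^{d-1}$ if $p\mid d$. By \eqref{rank}, this gives \eqref{om1} for non-minimal
$\Theta$. If $\Theta$ is minimal, then $[A,\Theta']$ has rank at most $2$, so it is scalar
only if it vanishes. As $\bF_p[A]$ has at most $dp$ elements of rank one, \eqref{om1} follows again.

Next we show that, on $\Omega_1$, the bilinear form
\[
H(X,Y)=\tr\big(Y[[X,B],\Theta]\big)
\]
on $M_d^0(\bF_p)$ has rank at least $\rho=\max(2d-6,0)$. On $\Omega_1$ the operators $\ad B$
and $\ad\Theta$ commute modulo $p$. So, on all of $M_d(\bF_p)$, the form has rank $r-\dim W$,
where $W$ is the intersection of $\bF_p[B]$ with the image of $\ad\Theta$.

Always $\dim W\le d$. If $\Theta$ is minimal, then $W$ consists of matrices of rank at most
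$2$. In that case $\dim W\le2$, since otherwise $W$ would contain $h(B)$ for a non-zero
polynomial $h$ of degree at most $d-3$, and $h(B)$ has rank at least $3$. In both cases
$r-\dim W\ge2d-4$. Restricting to trace zero lowers the rank by at most $2$.

Let $K_a$ be the congruence subgroup of level $p^a$ in $\SL_d(\bZ_p)$, for $a\ge1$.
Conjugating $B$ by $1+p^aX\in K_a$ changes $[B,\Theta]$ by $p^a[[X,B],\Theta]$ modulo
$p^{a+1}$. Hence $\bP(\Omega_{a+1})\le p^{-\rho}\,\bP(\Omega_a)$.

Write $j=2i$ or $j=2i+1$. Conjugating $B$ by $1+p^{j-i}Y\in K_{j-i}$ multiplies $\chi(B)$ by
$e(\tr(Y[B,\Theta])/p^i)$. So the complement of $\Omega_i$ contributes nothing to
$\wh\nu^0_A(\chi)$.

If $j=2i+1$, fix $B\in\Omega_i$ and put $u(g)=\chi(gBg^{-1}-B)$. For $g=1+p^iX$ and $h=1+p^iY$
in $K_i$, we have
\[
u(hg)=u(h)u(g)\,e(H(X,Y)/p).
\]
Therefore $|\bE_gu(g)|^2=|\bE_{g,h}\,u(hg)\overline{u(g)}|\le p^{-\rho}$. For both parities of
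$j$, we conclude that
\[
|\wh\nu_A^0(\chi)|\le\bP(\Omega_1)\,p^{-(j-2)\rho/2},
\]
which proves (b).

\subsection*{The bound (c)}
For $j\ge2$, both (c) and (d) follow from (b), since the measure $\kappa_A$ below is
invariant under translation by $pG_p$. So let $j=1$. We may assume that $p$ is large. We show that
\begin{equation}\label{DL}
|\wh\nu_A(\chi)|\ll p^{-r/2},
\end{equation}
which implies (c), because $r\ge2d-2$.

All groups and algebras are now over $\bF_p$. Write $x=x_s+x_n$ for the Jordan decomposition
of $x\in M_d(\bF_p)$, and $Z(x)$ for its centralizer in $\GL_d(\bF_p)$. For a maximal torus $T$
with Lie algebra $\gt$, the Deligne--Lusztig induction of a function $u$ on $\gt$ is
\[
R_\gt u(x)=\frac1{|Z(x_s)|}\sum_{g\,:\,g^{-1}x_sg\in\gt}
Q^{Z(x_s)}_{gTg^{-1}}(1+x_n)\,u(g^{-1}x_sg),
\]
where the $Q^L_T$ are the Green functions. We use two known facts.
\begin{itemize}
\item For large $p$ we have $\cF R_\gt=\pm R_\gt\cF$, where $\cF$ is the unitary Fourier
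transform, on $M_d(\bF_p)$ or on $\gt$, for the pairing $e(\tr(xx')/p)$. This is the theorem of
Springer and Kazhdan \cite{Sp,Ka}, in the form given by Letellier \cite{Le}.
\item Let $L=Z(x_s)$, which is a product of general linear groups over finite fields. As $T$
runs over the conjugacy classes of maximal tori of $L$, the functions $Q_T^L$ form an
orthogonal basis of the class functions on the unipotent elements of $L$. Moreover
$\sum_vQ_T^L(v)^2=|L|\,|W_L(T)|/|T|$, where $W_L(T)$ is the relative Weyl group, of order at
most $d!$. See \cite[Theorem 6.9]{DL}.
\end{itemize}

Since $|T|\asymp p^d$, the second fact gives $Q_T^L(1+x_n)\ll(|Z(x)|p^{-d})^{1/2}$. At most
$d!$ elements of $\gt$ are conjugate to $x_s$, and so
\[
R_\gt u(x)\ll\|u\|_\infty\,(|Z(x)|p^{-d})^{1/2}.
\]
The second fact also shows that the indicator of the class of $A$ equals
$\sum_Tc_TR_\gt1_{\{A_s\}}$, where $T$ runs over the classes of maximal tori of $L=Z(A_s)$, and
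\[
c_T=\frac{Q_T^L(1+A_n)\,|T|}{|W_L(T)|\,|Z(A)|}\ll1.
\]
Here we used $|Z(A)|\asymp p^d$. Now $\|\cF1_{\{A_s\}}\|_\infty=p^{-d/2}$ and
$|Z(\Theta)|\le p^{d^2-r}$. By the first fact, the sum of $\chi$ over the class of $A$ is
\[
\ll p^{d^2/2}\cdot p^{-d/2}\cdot p^{(d^2-r-d)/2}=p^{d^2-d-r/2}.
\]
The class has $\asymp p^{d^2-d}$ elements, so \eqref{DL} follows.

\subsection*{The bound (d)}
For $s\in\bF_p$, choose a uniformly random plane $V\subset\bF_p^d$. Then choose a uniformly
random element of $G_p$ whose reduction acts on $V$ as the scalar $s$. Let $\kappa_s$ be its
law, and put $\kappa_A=p^{-1}\sum_s\kappa_s$, where $s$ runs over the eigenvalues of $A$ in $\bF_p$.

Given $V$, the mean of $\chi$ is $e(s\tr(\Theta-c)/p)$ if the image of $\Theta-c$ lies in $V$
for some $c\in\bF_p$, and it is $0$ otherwise. Such a $c$ is unique, and is an eigenvalue of
$\Theta$. A given line lies in $V$ with probability $(1+O(1/p))p^{-(d-2)}$. A given plane
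equals $V$ with probability $O(p^{-2(d-2)})=O(p^{-(d-1)})$.

Hence, if $\Theta$ has rank one and trace $t$, then
\[
\wh\kappa_A(\chi)=p^{-(d-1)}\sum_se(st/p)+O(p^{-d}).
\]
Comparing with \eqref{rankone} proves (d) for minimal $\Theta$. For non-minimal $\Theta$ we
have $\wh\kappa_A(\chi)\ll p^{-d}$, and also $\wh\nu_A(\chi)\ll p^{-d}$ by \eqref{DL} and
\eqref{rank}. This completes the proof of Proposition \ref{local}.\qed

\begin{thebibliography}{99}

\bibitem{BFM} V. Bergelson and A. Ferr\'e Moragues, \emph{An ergodic correspondence
principle, invariant means and applications}, Israel J. Math. 245 (2021), 921--962.

\bibitem{BB} M. Bj\"orklund and K. Bulinski, \emph{Twisted patterns in large subsets of
$\bZ^N$}, Comment. Math. Helv. 92 (2017), 621--640.

\bibitem{BF} M. Bj\"orklund and A. Fish, \emph{Characteristic polynomial patterns in
difference sets of matrices}, Bull. Lond. Math. Soc. 48 (2016), 300--308.

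\bibitem{BuF1} K. Bulinski and A. Fish, \emph{Twisted recurrence via polynomial walks},
arXiv:1706.07921.

\bibitem{BuF2} K. Bulinski and A. Fish, \emph{Quantitative twisted patterns in positive
density subsets}, Discrete Analysis 2024:1, 17 pp.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite
fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{El} R. Eldan, \emph{Gaussian-width gradient complexity, reverse log-Sobolev
inequalities and nonlinear large deviations}, Geom. Funct. Anal. 28 (2018), 1548--1596.

\bibitem{Fi} A. Fish, \emph{On product of difference sets for sets of positive density},
Proc. Amer. Math. Soc. 146 (2018), 3449--3453.

\bibitem{GL} S. Goswami and C. Liu, \emph{A uniform product-difference theorem for dense
subsets of $\bZ^2$}, arXiv:2609.06782.

\bibitem{GS} B. Green and M. Sawhney, \emph{New bounds for the Furstenberg--S\'ark\"ozy
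theorem}, arXiv:2411.17448.

\bibitem{Ka} D. Kazhdan, \emph{Proof of Springer's hypothesis}, Israel J. Math. 28 (1977),
272--286.

\bibitem{Le} E. Letellier, \emph{Fourier transforms of invariant functions on finite
reductive Lie algebras}, Lecture Notes in Math. 1859, Springer, 2005.

\bibitem{Sc} A. Schrijver, \emph{A comparison of the Delsarte and Lov\'asz bounds}, IEEE
Trans. Inform. Theory 25 (1979), 425--429.

\bibitem{Sh} I. D. Shkredov, \emph{On some multiplicative properties of large difference
sets}, arXiv:2301.09206.

\bibitem{Sk} S. Skinner, \emph{On polynomial images of difference sets of large subsets of
$\bZ^d$}, arXiv:2612.23845.

\bibitem{Sp} T. A. Springer, \emph{Trigonometric sums, Green functions of finite groups and
representations of Weyl groups}, Invent. Math. 36 (1976), 173--207.

\end{thebibliography}

\end{document}
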